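\documentclass[secnumarabic,nofootinbib,aps,prd]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Parton distribution functions and intrinsic motion for arbitrary mass and spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inverse problem of the covariant parton model is solved for a target of any
spin and for partons of any spin and mass. One closed formula gives the complete
rest frame spin density matrix in terms of the leading twist collinear
distributions. Its positivity is necessary and sufficient for these
distributions to be realized in the model. For massless quarks and gluons this
condition is preserved by leading order QCD evolution. For the nucleon, the
exact range of the quark orbital momentum compatible with given distributions is
determined. The known rule $L=2S$ for massless quarks is a special case. It
turns into $L=-2S$ at complete negative polarization.
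\end{abstract}

\maketitle

\section{Introduction}

Collinear parton distributions record one component of the parton momentum. If
the partons are on their mass shell, rotational symmetry in the target rest
frame ties this component to the other two \cite{efp,jrr}. On this basis
Z\'avada \cite{zav07} reconstructed the 3D momentum distributions of polarized
quarks from $q(x)$ and $\Delta q(x)$ and derived positivity constraints on these
functions. The reconstruction assumed massless quarks with spins quantized along
the nucleon spin. He also showed that a massless quark with $j=1/2$ carries an
orbital momentum twice as large as its spin.

The closest other results are the following.

\textit{a)} With the same assumption on the spin, which leaves one polarized
function, massive quarks were treated in \cite{zav03}. Transversity and
transverse momentum dependent distributions were added in \cite{etz,estz,bas}.

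\textit{b)} D'Alesio, Leader and Murgia \cite{dlm} removed the assumption on the
spin for massless quarks in the nucleon. They recovered three independent
functions from $q$, $\Delta q$ and the transversity $\delta q$, and strengthened
the positivity and Soffer bounds.

\textit{c)} Aslan, Bastami and Schweitzer \cite{abs} expressed the distributions
of massive quarks in the nucleon through three independent amplitudes. This is
the direct problem. The recent applications to quasi-distributions
\cite{quasi} rely on the massless inversion.

\textit{d)} The spin and orbital parts of states with a definite higher $j$ were
calculated in \cite{zav14}. Orbital momentum was related to spin distributions
in spherically symmetric quark models \cite{ms,lp}. A bound of another kind,
based on the anomalous magnetic moment, was given in \cite{bs}.

Two questions are answered here:

\textit{1. What rest frame state corresponds to given collinear distributions,
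and when does it exist, if the parton mass, the parton spin, the target spin and
the spin correlations are all arbitrary?}

\textit{2. Which values of the quark orbital momentum do given nucleon
distributions allow?}

Section \ref{sec2} answers the first question by Eq.~(\ref{inv}). This formula
contains the inversions of \cite{zav07,dlm}. It also covers massive quarks in a
general spin state, gluons and targets of higher spin, for which we know of no
earlier inversion. Section \ref{sec3} answers the second question by the optimal
inequality (\ref{oam}). Section \ref{sec4} gives a summary, and the proofs are
collected in the Appendices. We work in the Bjorken limit throughout.

\section{Collinear distributions and intrinsic parton motion}
\label{sec2}

Consider a target of mass $M$ and spin $J$ at rest, and one species of free
partons of mass $0\le m<M$ and spin $s$. For $m=0$ only the helicities $\pm s$
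are occupied. With $p=|\mathbf p|$ and $p_0=\sqrt{m^2+p^2}$ we define
\begin{equation}
x_0=\frac mM,\qquad y=\frac{p_0+p}{M},\qquad
\bar y=\frac{p_0-p}{M}=\frac{x_0^2}{y}.
\end{equation}
The momentum of the remnant lies in the forward cone, so $x_0\le y\le1$.

\textit{A. Rest frame description}

Let $\psi^X_{\Lambda\lambda}(\mathbf p)$ be the amplitude for removing a parton
of helicity $\lambda$ and leaving the remnant $X$, when the target has the spin
projection $\Lambda$ along $\mathbf p$. The intrinsic motion is described by the
positive semidefinite matrix
\begin{equation}
\rho_{\Lambda\lambda,\Lambda'\lambda'}
=\sum_X\psi^X_{\Lambda\lambda}\psi^{X*}_{\Lambda'\lambda'},
\end{equation}
whose diagonal elements count partons per $d^3p$. By rotational symmetry it
depends only on $p$, and its elements vanish unless
\begin{equation}
\Lambda-\Lambda'=\lambda-\lambda'. \label{sel}
\end{equation}
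By a state of the model we mean any positive semidefinite $\rho(p)$ which obeys
(\ref{sel}), vanishes for $y>1$ and is locally integrable for $p>0$.

\textit{B. Collinear description}

The leading twist distributions form a matrix
$\mathcal A_{\Lambda\lambda,\Lambda'\lambda'}(x)$ with the same selection rule
\cite{jm,fu}. Now $\Lambda$ refers to the collision axis and $\lambda$ is the
light-front helicity. Let $p_1=p\cos\theta$ be the longitudinal momentum. Up to
azimuthal phases, the change of basis rotates the target spin by $\theta$ and
the parton spin by the Wigner angle $\omega$ (cf.~\cite{mel}):
\begin{equation}
R=d^J(\theta)\otimes d^s(\omega);\qquad
\cos\omega=\frac{p+p_0\cos\theta}{p_0+p_1},\qquad
\sin\omega=\frac{m\sin\theta}{p_0+p_1}.
\end{equation}
The azimuthal average deletes the elements which violate (\ref{sel}). Denoting
this operation by $\Pi$, we have
\begin{equation}
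\mathcal A(x)=Mx\int K\rho(p)\,
\delta\left(\frac{p_0+p_1}{M}-x\right)\frac{d^3p}{p_0};\qquad
K\rho\equiv\Pi\left[R\rho R^T\right]. \label{model}
\end{equation}
This is the defining relation of the model \cite{zav07} with all spin indices
retained. Put
\begin{equation}
\phi(x)=\frac{\mathcal A(x)}{x},\qquad W(y)=2\pi M^2p\,\rho(p).
\end{equation}
Integration over the angles, with $dp_0=p\,dy/y$, gives
\begin{equation}
\phi(x)=\int_x^1K(x,y)W(y)\frac{dy}{y},\qquad x_0<x\le1. \label{fwd}
\end{equation}
For $x<x_0$ the lower limit is $x_0^2/x$.

To make $K$ explicit, expand the matrices in the products
$T^k_b\otimes T^{k'}_b$ of real orthonormal spherical tensors of the target and
of the parton. The ranks are integers $k\le2J$ and $k'\le2s$. The map $K$ does
not mix different pairs $(k,k')$, and within one pair
\begin{equation}
K_{ab}=d^k_{ab}(\theta)\,d^{k'}_{ab}(\omega),\qquad |a|,|b|\le\min(k,k').
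\label{ker}
\end{equation}
The function $d^k_{ab}(\theta)$ is a polynomial in $\cos\theta$, multiplied by
$\sin\theta$ if $a-b$ is odd. Hence $K$ is a polynomial in
\begin{equation}
\cos\theta=\frac{2x-y-\bar y}{y-\bar y},\qquad
\cos\omega=\frac{y+\bar y-2x_0^2/x}{y-\bar y},\qquad
\sin\theta\sin\omega=\frac{4x_0(y-x)(x-\bar y)}{x(y-\bar y)^2}. \label{rat}
\end{equation}
These rational expressions define $K(x,y)$ also for $x>y$. Note that
$K(y,y)=1$.

\textit{C. Inverse relation}

Let $D=x\,\partial/\partial x$. Let $\nu$ multiply each matrix element by its
helicity flip $\lambda-\lambda'$, so that $\nu_{ab}=a\delta_{ab}$. The main
result, proved in Appendices \ref{appA} and \ref{appB}, is the following.

\textit{For all $J$, $s$ and $0\le m<M$, Eq.~(\ref{fwd}) maps the locally
integrable functions $W$ on $(x_0,1]$ one-to-one onto the locally absolutely
continuous functions $\phi$ on $(x_0,1]$ with $\phi(1)=0$. Its inverse is}
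\begin{equation}
W(y)=-y\phi'(y)+\left[DK^T\right]_{x=y}\phi(y)
+\int_y^1\left[D^2K^T(x,y)-K^T(x,y)\,\nu^2\right]\phi(x)\frac{dx}{x}.
\label{inv}
\end{equation}
\textit{Consequently, distributions $\mathcal A(x)$ given on $(x_0,1]$ come from
a state of the model if and only if $\phi$ belongs to this class and the right
side of (\ref{inv}) is positive semidefinite for almost all $y$. The state is
unique, and it fixes $\mathcal A(x)$ for $x<x_0$.}

If $\phi$, continued by zero beyond $x=1$, is smooth, two partial integrations
bring (\ref{inv}) to the form
\begin{equation}
W(y)=\int_y^1K^T(x,y)\left(D^2-\nu^2\right)\phi(x)\frac{dx}{x}. \label{inv2}
\end{equation}

The formula has a background in integral geometry. For $m>0$ the surfaces of
constant $x$ are horospheres of the mass shell, and the operator $D^2-\nu^2$ is
the one known from the Plancherel formula of the Lorentz group \cite{ggv}. The
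classical inversion uses the horospheres through the given point, that is
$\bar y\le x\le y$. Equation (\ref{inv}) uses $x\ge y$ instead, as does
Cormack's formula in plane tomography \cite{cor}. It therefore needs no data at
small $x$ and remains valid for $m=0$, however singular the distributions are at
$x\to0$.

\subsection{Momentum distributions of massive quarks in the nucleon}

For $J=s=1/2$ parity leaves three functions in each description:
\begin{align}
\mathcal A&=\tfrac12q+\tfrac12\Delta q\,\sigma_3\otimes\sigma_3
+\delta q\,(\sigma_+\otimes\sigma_++\sigma_-\otimes\sigma_-),\nonumber\\
\rho&=\tfrac12G+\tfrac12G_L\,\sigma_3\otimes\sigma_3
+G_T\,(\sigma_+\otimes\sigma_++\sigma_-\otimes\sigma_-), \label{dec}
\end{align}
where $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$. The functions $G_L$ and $G_T$
measure the correlation of the quark and nucleon spins along and across
$\mathbf p$. The choice $G_L=G_T=\Delta G$ is the model of \cite{zav07}. As
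shown in Appendix \ref{appC}, Eq.~(\ref{inv}) gives
\begin{align}
2\pi M^2p\,G&=-y\left(\frac qy\right)',\nonumber\\
2\pi M^2p\,G_L&=-y\left(\frac{\Delta q}{y}\right)'
+2\,\frac{p_0\Delta q-m\,\delta q}{py}+\frac{Mp_0}{p^2}B, \label{nuc}\\
2\pi M^2p\,G_T&=-y\left(\frac{\delta q}{y}\right)'
+\frac{p_0\,\delta q-m\Delta q}{py}-\frac{Mm}{2p^2}B.\nonumber
\end{align}
The functions on the right are taken at $y=(p_0+p)/M$, and
\begin{equation}
B(y)=\int_y^1\left[(x^2+x_0^2)\Delta q(x)-2xx_0\,\delta q(x)\right]\frac{dx}{x^3}.
\end{equation}
Thus the mass mixes helicity with transversity. For $m=0$ one recovers the
results of \cite{zav07,dlm}, in particular
\begin{equation}
\pi M^3y^2G_L=3\Delta q-y\Delta q'+2\int_y^1\frac{\Delta q(x)}{x}dx,\qquad
\pi M^3y^2G_T=2\delta q-y\,\delta q'. \label{old}
\end{equation}

The eigenvalues of $\rho$ are $(G-G_L)/2$, twice, and $(G+G_L)/2\pm G_T$. For
any mass the complete positivity condition is therefore
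\begin{equation}
G_L\le G,\qquad 2|G_T|\le G+G_L, \label{pos}
\end{equation}
with the functions (\ref{nuc}) inserted. It has the form of the Soffer
inequality \cite{sof} in the rest frame. For $G_L=G_T=\Delta G$ it requires
$-G/3\le\Delta G\le G$, which is stronger than the test $|\Delta G|\le G$ of
\cite{zav07}. The conflict of this ansatz with the Soffer inequality at large
negative polarization was noticed in \cite{etz}.

\subsection{Momentum distributions of massless partons and their evolution}

For $m=0$ we have $\omega=0$, so $K$ acts on the target indices only. The gluon
distributions $g$ and $\Delta g$ are then inverted in the same way as $q$ and
$\Delta q$. A target with $J\ge1$ also has components of rank $k=2$. With
$z=x/y$, the tensor polarized distribution has $K=6z^2-6z+1$ and the gluon
transversity has $K=z^2$. Their inversions are, respectively,
\begin{equation}
W=-y\phi'+6\phi+6\int_y^1\left(\frac{4x^2}{y^2}-\frac xy\right)\phi(x)\frac{dx}{x},
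\qquad W=-y\phi'+2\phi .
\end{equation}

If (\ref{model}) is imposed at every scale, $\rho$ inherits an evolution from
the collinear distributions, as remarked in \cite{dlm}. This evolution has a
closed form. Let $P=yW=4\pi p^2M\rho$ be the density per $dp/M$. Equation
(\ref{fwd}) becomes the Mellin convolution $\mathcal A=(zK)*P$. The DGLAP
kernels $\mathcal P_{ij}$, where $i,j$ label quarks, antiquarks and gluons, are
also convolutions. They act on the parton indices only and conserve
$\lambda-\lambda'$, so they commute with $K$. Since the inverse is unique,
\begin{equation}
\frac{\partial P_i(y)}{\partial\ln Q^2}
=\frac{\alpha_s}{2\pi}\sum_j\int_y^1\mathcal P_{ij}(z)\,
P_j\left(\frac yz\right)\frac{dz}{z},\qquad y=\frac{2p}{M}. \label{evo}
\end{equation}

At leading order the argument used for the Soffer inequality \cite{bar} now
applies to the whole matrix $P$. For $z<1$ each kernel acts as
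\begin{equation}
P\mapsto\tfrac12(\mathcal P_{++}+\mathcal P_T)P
+\tfrac12(\mathcal P_{++}-\mathcal P_T)\sigma_3P\sigma_3
+\mathcal P_{+-}(\sigma_+P\sigma_-+\sigma_-P\sigma_+). \label{cp}
\end{equation}
Here the Pauli matrices act on the two parton helicities,
$\mathcal P_{+\pm}\ge0$ are the helicity conserving and helicity changing
splitting functions, and $\mathcal P_T$ is the transversity kernel. The latter
vanishes between different species, and otherwise \cite{ap,am}
\[
\frac{\mathcal P_T}{\mathcal P_{++}}=\frac{2z}{1+z^2}\quad(q\to q),\qquad
\frac{\mathcal P_T}{\mathcal P_{++}}=\frac{2z^2}{1+z^4}\quad(g\to g).
\]
All coefficients in (\ref{cp}) are thus nonnegative. With a cutoff on $1-z$ the
virtual terms only multiply each $P_i$ by a positive number, and iteration of
(\ref{evo}) gives a sum of positive semidefinite matrices. This property
survives the removal of the cutoff. Hence, for any target spin, \textit{the
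positivity condition holds at all higher scales if it holds for all parton
species at one scale.}

\section{Polarized distributions and orbital momentum}
\label{sec3}

We return to quarks of any mass in the nucleon. As in \cite{zav07,zav14}, the
quark waves refer to a fixed center in the rest frame, and
$\mathbf j=\mathbf l+\mathbf s$ are the operators of the free Dirac theory.
Angular momentum is sensitive to interference between different directions
$\mathbf n=\mathbf p/p$. At fixed $p$ one therefore needs the full one-body
density operator
\begin{equation}
\Omega_{\Lambda\lambda,\Lambda'\lambda'}(\mathbf n,\mathbf n')
=\sum_X\psi^X_{\Lambda\lambda}(p\mathbf n)\,
\psi^{X*}_{\Lambda'\lambda'}(p\mathbf n').
\end{equation}
It is positive and invariant under rotations and parity. The collinear
distributions fix only its diagonal $\rho$.

Let $\bar j,\bar s,\bar l$ be the mean projections on the nucleon polarization
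for one quark of momentum $p$, where $G(p)>0$. Let $I=0,1,2,\dots$ be the
angular momentum of the remnant, and assume that $\langle I(I+1)\rangle$ is
finite. In Appendix \ref{appD} we prove that
\begin{equation}
\bar s=\frac16\left(r+\frac{2m}{p_0}\,r_T\right);\qquad
r=\frac{G_L}{G},\quad r_T=\frac{G_T}{G}, \label{spin}
\end{equation}
and
\begin{equation}
\left|\,\bar l-\frac13\left(1-\frac{m}{p_0}\,r_T\right)\right|
\le\frac13\sqrt{\langle I(I+1)\rangle\left(1-r^2\right)}. \label{oam}
\end{equation}
\textit{This bound is optimal. For any $G,G_L,G_T$ obeying (\ref{pos}) and any
integer $I_0\ge1$, every $\bar l$ allowed by (\ref{oam}) with $I=I_0$ is attained
by some $\Omega$ with that diagonal and that remnant angular momentum.}

The ratios $r$ and $r_T$ are known from (\ref{nuc}). If $I\le I_0$ and the
number $N_q=\int G\,d^3p$ is finite, the exact range of the total orbital
momentum $L_q=\int G\,\bar l\,d^3p$ is therefore
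\begin{equation}
\left|L_q-\frac13\int\left(G-\frac{m}{p_0}G_T\right)d^3p\right|
\le\frac{\sqrt{I_0(I_0+1)}}{3}\int\sqrt{G^2-G_L^2}\;d^3p. \label{tot}
\end{equation}
There are four particular cases:

\textit{i)} For $r=r_T=1$ the interval shrinks to the point
$\bar l=(1-m/p_0)/3$. This is the result of \cite{zav07}, now obtained without
assuming $j=1/2$.

\textit{ii)} The distributions can be produced by $j=1/2$ states alone if and
only if $r\ge-1/3$ (Appendix \ref{appD}). In such states $\bar j=r/2$, which
gives $\bar l=2\bar s$ for $m=0$.

\textit{iii)} For $r=-1$, Eq.~(\ref{pos}) forces $r_T=0$. Then, for every mass
and every state,
\begin{equation}
\bar s=-\frac16,\qquad \bar l=+\frac13=-2\bar s. \label{rev}
\end{equation}

\textit{iv)} For $|r|<1$ and unrestricted $I$, every real value of $\bar l$
occurs. The distributions alone fix $\bar l$ if and only if $|r|=1$.

These cases bear on the estimate of the nucleon spin content in \cite{zav07}. By
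(\ref{old}), the function $\Delta G$ extracted there from $\Delta q$ equals
$G_L$, whatever $G_T$ is. In the valence region that analysis found $r$ close to
$+1$ for $u$ quarks and close to $-1$ for $d$ quarks. Such $d$ quarks cannot be
in pure $j=1/2$ states. Moreover, by (\ref{oam}) the massless rule
$\bar l=2\bar s$ requires
\[
\langle I(I+1)\rangle\ge\frac{1-r}{1+r},
\]
which diverges for $r\to-1$. If instead $I\le1$, the orbital momentum of a
massless quark is positive whenever $|r|>1/\sqrt2$, for either sign of its spin.

\section{Summary and conclusion}
\label{sec4}

We have considered the covariant parton model with no restriction on the spin
state beyond symmetry and positivity.

1) Equation (\ref{inv}) reconstructs the rest frame density matrix from the
leading twist collinear distributions for every target spin, parton spin and
parton mass. It gives a necessary and sufficient test of the model. For massless
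partons the reconstructed densities obey the DGLAP equations, and leading order
evolution preserves their positivity.

2) Equations (\ref{oam}) and (\ref{tot}) give the exact range of the quark
orbital momentum in the nucleon. The pure $j=1/2$ picture is possible precisely
for $G_L\ge-G/3$. At complete negative polarization the orbital momentum and the
spin have opposite signs.

These statements concern one-body states of on-shell partons with a fixed mass.
The orbital momentum is the rest frame quantity of the model, and we do not
identify it with a gauge invariant QCD operator. No new analysis of data has been
made.

\appendix

\section{Wave equation for the kernel (\protect\ref{ker})}
\label{appA}

Let $m>0$ and fix a pair $(k,k')$. Put $x=x_0e^t$, $y=x_0e^\eta$,
$C=\cosh\eta=p_0/m$ and $S=\sinh\eta=p/m$. We show that
\begin{equation}
\partial_t^2K+\nu^2K=\partial_\eta^2K+K\left(\nu^2-U(\eta)\right),
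\label{wave}
\end{equation}
where the nonzero elements of $U$ are
\[
U_{bb}=\frac{k(k+1)+k'(k'+1)-2b^2}{S^2},\qquad
U_{b\pm1,b}=-\frac{C}{S^2}\,c_\pm c'_\pm .
\]
Here $c_\pm=\sqrt{(k\mp b)(k\pm b+1)}$, and $c'_\pm$ is the same with $k'$. The
matrix $U$ is symmetric. It is analytic in $e^{-\eta}$ in the unit disc and
vanishes at $e^{-\eta}=0$.

Both sides of (\ref{wave}) are rational in $e^t$ and $e^\eta$, so it suffices to
take $|t|<\eta$, where the angles are real. Equation (\ref{rat}) gives
\begin{gather}
\cos\theta=\frac{e^t-C}{S},\qquad\cos\omega=\frac{C-e^{-t}}{S},\qquad
\sin\omega=e^{-t}\sin\theta,\nonumber\\
w\equiv\sin\theta\sin\omega=\frac{2(C-\cosh t)}{S^2},\qquad
\cos\theta\cos\omega=1-Cw. \label{trig}
\end{gather}
The partial derivatives of the angles are
\[
(\theta_t,\theta_\eta,\omega_t,\omega_\eta)
=\frac{(-e^t,\;e^t\cos\omega,\;-1,\;\cos\theta)}{S\sin\theta}.
\]
Hence $\theta_t^2-\theta_\eta^2=\omega_t^2-\omega_\eta^2=1/S^2$ and
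$\theta_t\omega_t-\theta_\eta\omega_\eta=C/S^2$. With
$\Box=\partial_t^2-\partial_\eta^2$, direct differentiation gives
$\Box\cos\theta=-2\cos\theta/S^2$. It follows that $\Box\theta=\cot\theta/S^2$,
and the same holds for $\omega$. By the chain rule,
\begin{equation}
S^2\Box=\partial_\theta^2+\cot\theta\,\partial_\theta
+\partial_\omega^2+\cot\omega\,\partial_\omega
+2C\,\partial_\theta\partial_\omega. \label{box}
\end{equation}

Put $u=(b\cos\theta-a)/\sin\theta$ and $v=(b\cos\omega-a)/\sin\omega$. The
rotation functions satisfy the standard relations \cite{var}
\[
(\partial_\theta^2+\cot\theta\,\partial_\theta)\,d^k_{ab}
=\left[u^2+b^2-k(k+1)\right]d^k_{ab},\qquad
c_\pm d^k_{a,b\pm1}=(u\mp\partial_\theta)\,d^k_{ab},
\]
and likewise in $\omega$ with $v$ and $k'$. The second relation gives
\[
\sum_\pm c_\pm c'_\pm K_{a,b\pm1}=2(uv+\partial_\theta\partial_\omega)K_{ab}.
\]
Insertion into (\ref{box}) yields
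\begin{equation}
\Box K_{ab}=-(KU)_{ab}+\frac{u^2+v^2-2Cuv}{S^2}\,K_{ab}. \label{box2}
\end{equation}
Finally,
\[
w\,(u^2+v^2-2Cuv)=e^{-t}(b\cos\theta-a)^2+e^t(b\cos\omega-a)^2
-2C(b\cos\theta-a)(b\cos\omega-a).
\]
By (\ref{trig}) the coefficients on the right are
\begin{align*}
a^2&:\quad 2(\cosh t-C)=-S^2w,\\
ab&:\quad 2\cos\theta\,(C-e^{-t})-2\cos\omega\,(e^t-C)=0,\\
b^2&:\quad 2\cosh t-2w-2C(1-Cw)=S^2w.
\end{align*}
The fraction in (\ref{box2}) thus equals $b^2-a^2$, which proves (\ref{wave}).

\section{Proof of the relation (\protect\ref{inv})}
\label{appB}

If $W$ is locally integrable, the function (\ref{fwd}) is locally absolutely
continuous, vanishes at $x=1$ and satisfies
\begin{equation}
-D\phi(x)=W(x)-\int_x^1DK(x,y)W(y)\frac{dy}{y}. \label{vol}
\end{equation}
On each interval $[y_1,1]$ with $y_1>x_0$ this is a Volterra equation of the
second kind with a continuous kernel. It has exactly one integrable solution for
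each integrable left side. Together with $\phi(1)=0$ it is equivalent to
(\ref{fwd}). This proves that the map is one-to-one and onto.

Insert (\ref{fwd}) and (\ref{vol}) into the right side of (\ref{inv}). The
result is $W(y)+\int_y^1H(y,y')W(y')\,dy'/y'$, where
\begin{align}
H(y,y')={}&-DK(y,y')+DK^T(y,y)\,K(y,y')\nonumber\\
&+\int_y^{y'}\left[D^2K^T(x,y)-K^T(x,y)\nu^2\right]K(x,y')\frac{dx}{x}
\end{align}
and $D$ acts on the first argument. We must show that $H=0$.

By (\ref{rat}), $H$ depends only on $\epsilon=x_0/y$ and $\xi=\ln(y'/y)\ge0$. It
is analytic in $\epsilon$ for $|\epsilon|<1$ and smooth in $\xi$. The kernels do
not involve the endpoint $1$, so we may move it to infinity and define
\[
(\mathcal KW)(x)=\int_x^\infty K(x,y)W(y)\frac{dy}{y},\qquad
(\mathcal K^\sharp\phi)(y)=\int_y^\infty K^T(x,y)\phi(x)\frac{dx}{x}.
\]
On smooth functions which decrease fast enough at infinity,
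\begin{equation}
\mathcal K^\sharp(D^2-\nu^2)\mathcal K=1+\mathcal H, \label{comp}
\end{equation}
where $\mathcal H$ is the integral operator with the kernel $H$. We treat the
massless case first and then reduce the massive case to it.

\textit{a)} $\epsilon=0$. The kernel is diagonal and even in $a$. For $a\ge0$ it
is expressed through a Jacobi polynomial,
\[
K_{aa}=f(z)=z^aP^{(0,2a)}_{k-a}(2z-1),\qquad z=x/y.
\]
Its Mellin transform is
\begin{equation}
F(N)=\int_0^1z^{N-1}f(z)\,dz
=\frac{\prod_{i=a+1}^k(N-i)}{\prod_{i=a}^k(N+i)}.
\end{equation}
Indeed, the monomials of $f$ give the poles, the orthogonality of the Jacobi
polynomials gives the zeros, and $f(1)=1$ fixes the normalization. For $N>k$,
termwise integration gives $\int_1^\infty z^{-N-1}f\,dz=-F(-N)$. The operator
(\ref{comp}) therefore multiplies $y^{-N}$ by
\[
-F(-N)\,(N^2-a^2)\,F(N)=1.
\]
So the Laplace transform of $H$ in $\xi$ vanishes for all large $N$. Since $H$
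is continuous and grows at most exponentially, $H=0$ at $\epsilon=0$.

\textit{b)} $\epsilon=e^{-\eta}>0$. We use the method of transformation
operators, known from inverse scattering theory \cite{agm}. Let
\[
\Delta_0=\partial_t^2+\nu^2,\qquad\Delta=\partial_\eta^2+\nu^2-U
\]
act on smooth functions on the positive half-line which vanish for large
arguments. Equation (\ref{wave}), its transpose and two partial integrations
give
\[
\Delta_0\mathcal K=\mathcal K\Delta,\qquad
\Delta\mathcal K^\sharp=\mathcal K^\sharp\Delta_0.
\]
The boundary terms are proportional to $(\partial_t+\partial_\eta)K$ at
$t=\eta$, or to its transpose. They vanish because $K=1$ on that line. Since
$\Delta_0$ commutes with $\partial_t^2-\nu^2$, Eq.~(\ref{comp}) shows that
$\mathcal H$ commutes with $\Delta$. Explicitly,
\[
0=[\Delta,\mathcal H]W=-2\,\frac{dH(\eta,\eta)}{d\eta}W(\eta)
+\int_\eta^\infty E(\eta,\eta')W(\eta')\,d\eta',
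\]
\[
E=(\partial_\eta^2-\partial_{\eta'}^2)H+[\nu^2,H]-U(\eta)H+HU(\eta').
\]
Taking $W$ supported above $\eta$ gives $E=0$. It then follows that
$H(\eta,\eta)$ is constant. Its limit for $\eta\to\infty$ is zero by
\textit{a)}, so the constant is zero. Together with \textit{a)} this means
\[
H=\sum_{n\ge1}e^{-n\eta}h_n(\xi),\qquad\xi=\eta'-\eta,\qquad h_n(0)=0.
\]
Suppose that $h_n$ is the first coefficient which does not vanish identically.
Since $U=O(e^{-\eta})$, the order $e^{-n\eta}$ of the equation $E=0$ reads
\[
2n\,h_n'+n^2h_n+[\nu^2,h_n]=0.
\]
This is a homogeneous linear equation of first order with $h_n(0)=0$. Hence
$h_n=0$, a contradiction. Therefore $H=0$ for all masses and all pairs $(k,k')$,
and (\ref{inv}) is proved.

\section{Proof of the relations (\protect\ref{nuc})}
\label{appC}

The pair $k=k'=0$ has $K=1$ and gives the first relation. In the pair $k=k'=1$
the components $0$ and $\pm1$ of (\ref{dec}) are $\Delta q,\delta q$ and
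$G_L,G_T$. By (\ref{ker}) and (\ref{trig}), both $K$ and $K^T$ act on these
two-component columns as
\[
\begin{pmatrix}1-Cw&w\\ w/2&1-Cw/2\end{pmatrix},
\]
and $\nu^2$ acts as $\mathrm{diag}(0,1)$. With $w=2(C-\cosh t)/S^2$ one gets
\[
\left[DK^T\right]_{t=\eta}=\frac1S\begin{pmatrix}2C&-2\\-1&C\end{pmatrix},\qquad
D^2K^T-K^T\nu^2=\frac1{S^2}
\begin{pmatrix}2C\cosh t&-2C\\-\cosh t&1\end{pmatrix}.
\]
The only integral in (\ref{inv}) is thus
$\int_y^1(\Delta q\cosh t-\delta q)\,dx/x^2=B/(2x_0)$. Substitution of $C=p_0/m$
and $S=p/m$ gives (\ref{nuc}). The case $m=0$ follows by continuity of the
kernels.

\section{Proof of the relations (\protect\ref{spin}) and (\protect\ref{oam})}
\label{appD}

Write $\langle O\rangle=\mathrm{Tr}\,\Omega O/\mathrm{Tr}\,\Omega$. The nucleon
index of $\psi$ belongs to an initial state and transforms in the conjugate
representation. With respect to fixed axes the nucleon spin therefore acts on it
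as $\mathbf S=\bm\sigma^T/2$, and rotations of $\psi$ are generated by
$\mathbf I=\mathbf j-\mathbf S$. A remnant of angular momentum $I$ contributes
to the subspace $\mathbf I^2=I(I+1)$.

In a nucleon polarized along $z$, a vector operator $\mathbf O$ of the quark has
the mean projection
\[
\langle(1+2S_z)O_z\rangle=\tfrac23\langle\mathbf S\cdot\mathbf O\rangle,
\]
because $\Omega$ commutes with $\mathbf I$. Between positive energy spinors the
Dirac spin equals
$\frac12[\bm\sigma_\parallel+(m/p_0)\bm\sigma_\perp]$, with components taken
relative to $\mathbf n$. It is diagonal in $\mathbf n$, so (\ref{dec}) gives
(\ref{spin}).

Define
\[
Y=\tfrac23\,\mathbf S\cdot\mathbf j,\qquad
Z=4(\mathbf S\cdot\mathbf n)(\mathbf j\cdot\mathbf n)=4\Lambda\lambda .
\]
Then $\langle Y\rangle=\bar j$, $\langle Z\rangle=r$ and $Z^2=1$. Both operators
commute with $\mathbf I$, with the helicity $\lambda=\mathbf j\cdot\mathbf n$
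and with parity. Each $j\ge1/2$ occurs once for each helicity. For fixed
$I\ge1$, $I_z$ and $\lambda$ there are thus two states, $j=I+\tau/2$ with
$\tau=\pm1$. For $I=0$ only $\tau=1$ occurs. From
$\mathbf I^2=\mathbf j^2+3/4-2\,\mathbf S\cdot\mathbf j$ we find
\begin{equation}
Y=\frac13+\frac{2I+1}{6}\,\tau. \label{Y}
\end{equation}
Within a fixed $j$ the projection theorem replaces $\mathbf n$ by
$\lambda\,\mathbf j/[j(j+1)]$. The diagonal elements of $Z$ are therefore
\begin{equation}
Z_{\tau\tau}=\frac{\mathbf S\cdot\mathbf j}{j(j+1)}=\frac{\tau}{2I+1},
\label{Z}
\end{equation}
so that $Z\tau+\tau Z=2/(2I+1)$. It follows that the Hermitian operator
$V=[(2I+1)\tau-Z]/2$ satisfies
\begin{equation}
Y=\frac13+\frac Z6+\frac V3,\qquad VZ+ZV=0,\qquad V^2=\mathbf I^2. \label{alg}
\end{equation}
Subtracting (\ref{spin}) from $\langle Y\rangle$, we obtain
\[
\bar l=\frac13\left(1-\frac{m}{p_0}\,r_T\right)+\frac{\langle V\rangle}{3}.
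\]
By (\ref{alg}) the symmetrized covariance of $V$ and $Z$ is $-r\langle V\rangle$.
The Cauchy--Schwarz inequality gives
\[
r^2\langle V\rangle^2\le
\left(\langle\mathbf I^2\rangle-\langle V\rangle^2\right)(1-r^2).
\]
This is $\langle V\rangle^2\le\langle\mathbf I^2\rangle(1-r^2)$, which proves
(\ref{oam}).

To prove optimality, fix $I=I_0\ge1$, $I_z$ and the parity. Parity exchanges the
two helicities, so this subspace has dimension two. By (\ref{alg}), $Z$ and
$V/\sqrt{I_0(I_0+1)}$ act on it as two different Pauli matrices. Their mean
values in unit vectors fill the unit disc. Choose a vector with the required $r$
and $\langle V\rangle$ and average its projector over rotations. This gives an
invariant $\Omega$ with the same mean values.

It remains to adjust $G_T$. In the basis $|\Lambda\lambda\rangle$ the $Z=1$
component of the chosen vector has $\mathbf I\cdot\mathbf n=0$. It is therefore
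a spherical harmonic of degree $I_0$ times $|{++}\rangle\pm|{--}\rangle$, with
opposite signs for the two parities. Hence $G_T=\pm(G+G_L)/2$. Mixing the two
parities at fixed $r$ and $\langle V\rangle$ produces every $G_T$ allowed by
(\ref{pos}). This proves optimality. The choice can be made independently at
each $p$, which gives (\ref{tot}).

Finally, $j=1/2$ means $(I,\tau)=(0,1)$ or $(1,-1)$. By (\ref{Y}) and (\ref{Z})
these states have $(r,\bar j)=(1,1/2)$ and $(-1/3,-1/6)$. An invariant $\Omega$
has no interference between different $I$, so $r\ge-1/3$ and $\bar j=r/2$.
Conversely, mixtures of these two states in both parities give every
$r\in[-1/3,1]$ with every $G_T$ allowed by (\ref{pos}).

\end{document}
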